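# The Degrees of Freedom of the K-User Interference and X Channels with Output Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** The single-antenna $K$-user interference channel (IC) and $K\times K$ X channel with i.i.d. Rayleigh fading are studied when the transmitters learn past channel outputs but have no channel state information. Under local feedback each transmitter learns the outputs of its own receiver, and under global feedback those of all receivers. The sum degrees of freedom (DoF) are determined exactly, for every $K\ge3$ and over all codes, for the IC under both types of feedback and for the X channel under local feedback. For the IC with local feedback, the scheme of Abdoli, Ghasemi and Khandani is shown to be optimal for each $K$. With global feedback, the sum-DoF of the IC grow as $\sqrt{K/(2\ln K)}$, whereas they grow as $K/\ln K$ under Shannon feedback. For the X channel, the known achievable value $2K/(K+1)$ is optimal for $K=3$, but a new scheme exceeds it for every $K\ge4$. The converse rests on the near independence of channel outputs.

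## I. Introduction

What feedback is worth in a wireless network depends on what else the transmitters know. With instantaneous channel state information at the transmitters (CSIT), output feedback leaves the degrees of freedom (DoF) of fully connected single-antenna interference and X networks unchanged [2]. With neither CSIT nor feedback, these networks have one DoF under i.i.d. Rayleigh fading [3]. Between the two extremes, Maddah-Ali and Tse [4] showed that delayed CSIT yields $K/(1+\frac12+\cdots+\frac1K)$ DoF in the $K$-antenna, $K$-user broadcast channel (BC), and that output feedback adds nothing to this.

Distributed transmitters behave differently. Vaze and Varanasi [1], and independently Tandon et al. [9], found the DoF region of the two-user MIMO interference channel (IC) with Shannon feedback, i.e., delayed CSIT together with output feedback. In [1], feedback lets a transmitter resend what another transmitter sent earlier. The matching converse comes from the *statistical equivalence of channel outputs*: given the past, all receive antennas are alike.

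For $K\ge3$ users and output feedback alone, the published results are achievable values. With each receiver feeding back to its own transmitter, Maleki, Jafar and Shamai [5] obtained $6/5$ DoF for the three-user IC and pointed to the absence of outer bounds (see also [6]). Abdoli, Ghasemi and Khandani [7] gave a multi-phase scheme for every $K$. For the $K\times K$ X channel, $2K/(K+1)$ DoF were achieved in [7] and [8], and the optimality of this value was left open in [8]. The available upper bounds, inherited from [2] and [4], meet none of these values.

This paper determines the sum-DoF for every $K\ge3$. The scheme of [7] turns out to be exactly optimal for the IC, while the X-channel scheme of [7], [8] is suboptimal as soon as $K\ge4$. We also solve the IC in which every output is fed back to every transmitter.

Without CSIT, a property resembling statistical equivalence [1, Lemma 5] holds: when the channel matrices are not given, the outputs are not only alike but nearly independent of each other and of the messages. The channel matrices then act as random linear checks on the inputs and outputs. We deduce that, under any code, each receiver in effect decodes a certain set of leading binary digits of the inputs. The overlaps of these $K$ sets obey the same counting rules as the phases of a retrospective interference alignment (IA) scheme.

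Two further ideas have precedents. Our decoded sets are an analogue, for arbitrary codes, of the set of time slots used for linear codes in [10]. The pairwise estimate that produces them follows the pattern of the aligned image sets of [11] and of Kaufman's energy method for projections [12].

Section II gives the models, the results and an example. Sections III and IV prove the outer bound and its achievability, and the appendices contain the remaining calculations.

## II. Channel Models, Main Results, and IA with Output Feedback

### A. The IC and the X Channel with Output Feedback

There are $K\ge3$ transmitters T1, …, T$K$ and $K$ receivers R1, …, R$K$, each with one antenna. At time $t$, R$j$ observes
$$Y_j(t)=\mathbf H_j(t)X(t)+Z_j(t),$$
where $X(t)=(X_1(t),\dots,X_K(t))^T$. The entries of the row vectors $\mathbf H_j(t)$ and the noises $Z_j(t)$ are all i.i.d. $\mathcal{CN}(0,1)$. For block length $n$, the power constraint is $\frac1n\sum_t\mathbb E|X_k(t)|^2\le P$.

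*Notation:* $[a:b]=\{a,\dots,b\}$, $x^+=\max(x,0)$, and $\log$ is to base 2. An overbar denotes the whole block. Thus $\overline Y_j$ is the output sequence of R$j$, $\overline Y$ collects all outputs, and $\overline{\mathbf H}$ all channel coefficients.

In the IC, T$k$ has one message $\mathcal M_k$, of rate $R_k$, for R$k$. In the X channel, every transmitter has a message for every receiver. Messages are independent and uniform. We write $\mathcal M$ for all of them and $\mathcal M_j$ for those intended for R$j$, which decodes from $(\overline Y_j,\overline{\mathbf H})$. The input $X_k(t)$ is a function of the messages of T$k$ and of the following:

- *Local feedback:* the outputs of R$k$ up to time $t-1$.
- *Global feedback:* the outputs of all receivers up to time $t-1$.

We study the IC with local feedback (lIC), the IC with global feedback (gIC), and the X channel with local feedback (lX). In each setting, $C(P)$ is the supremum of the sum-rates achievable with vanishing error probability, and the sum-DoF are
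$$d=\limsup_{P\to\infty}C(P)/\log P.$$

### B. Main Results

Let $N=\lceil K/2\rceil$, $p_K^\circ=1$, and
$$p_m^\circ=\frac1{K-m}\sum_{i=m+1}^K\frac mi,\qquad m\in[1:K-1].$$

**Definition 1.** For a real $\lambda$, let $p_m=p_m^\circ$ for $m\ge N$. For $m=N,N-1,\dots,2$, define $p_{m-1}$ in the three settings by
$$\text{lIC:}\quad mp_{m-1}=1+(m-2)p_m,\tag{1}$$
$$\text{lX:}\quad mp_{m-1}=1+(m-2)p_m-(K-2m+2)(\lambda-p_m)^+,\tag{2}$$
$$\text{gIC:}\quad mp_{m-1}=(m-1)\gamma_m,\qquad \gamma_m=\min\left\{\frac{1+(K-m)p_m}{K-m+1},\ \frac{1+(K-m)p_m-m\lambda}{K-2m+1}\right\}.\tag{3}$$
The second entry of the minimum is dropped when $m>K/2$. Let $\lambda^\star$ be the solution of
$$\lambda=\min_{w\in[1:N]}\frac{1+(w-1)p_w}{w}\quad\text{(lIC, gIC)},\qquad\quad \lambda=\frac{1+(K-1)p_1}{K}\quad\text{(lX)}.\tag{4}$$

By downward induction, each $p_m$ is continuous and nonincreasing in $\lambda$, and positive at $\lambda=0$. Hence $\lambda^\star$ exists, is unique, and is positive. In the optimal scheme, $\lambda^\star$ is the time spent per data symbol, and $p_m$ is the net time needed to deliver one receiver's output to $m$ other receivers.

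**Lemma 1.** Let $\lambda=\lambda^\star$. There are numbers $\gamma_m\ge p_m$ and $\kappa_m\ge0$, $m\in[1:K]$, that satisfy
$$\gamma_m+(K-m)(\gamma_m-p_m)+m\kappa_m=1\tag{5}$$
and have the following properties.

(a) For lIC and lX, with $p_0=\kappa_1$, we have $p_{m-1}=\frac{m-1}m\gamma_m+\kappa_m\le p_m$. Moreover, $\gamma_m+\kappa_m\ge\lambda$ for lIC, and $\gamma_m\ge\lambda$ for lX.

(b) For gIC, with $p_0=0$, (3) holds for all $m\in[1:K]$, and $\kappa_m=(\lambda-\gamma_m)^+$. Moreover, $0<\gamma_1\le\dots\le\gamma_K=1$, and $\gamma_m\ge\lambda$ for $m>K/2$.

*Proof:* See Appendix A. ∎

**Theorem 1 (Outer bound).** In each of the three settings,
$$C(P)\le\frac1{\lambda^\star}\log P+O(\log\log P).$$

*Proof:* See Section III. ∎

**Theorem 2 (The sum-DoF with output feedback).** In each of the three settings, $d=1/\lambda^\star$.

*Proof:* In view of Theorem 1, only achievability remains. See Section IV. ∎

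The following corollaries, proved in Appendix B, spell out the result.

**Corollary 1.** Let $a=(p_N^\circ-\frac12)/(N(N-1))$. Then
$$d^{\rm lIC}=\max_{w\in[1:N]}\frac{w}{aw(w-1)^2+(w+1)/2}.$$

This is the value achieved in [7, Theorem 3]. For $K=3$ it is the value $6/5$ of [5].

**Corollary 2.** As $K\to\infty$, $d^{\rm gIC}=(1+o(1))\sqrt{K/(2\ln K)}$.

**Corollary 3.** We have $d^{\rm lX}=2K/(K+1)$ for $K=3$, and $d^{\rm lX}>2K/(K+1)$ for all $K\ge4$.

| $K$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| $d^{\rm lIC}$ | 6/5 | 24/19 | 240/187 | 90/67 |
| $d^{\rm gIC}$ | 6/5 | 24/19 | 180/137 | 40/29 |
| $d^{\rm lX}$ | 3/2 | 28/17 | 220/127 | 9/5 |
| X-channel lower bound [7], [8] | 3/2 | 8/5 | 5/3 | 12/7 |
| BC upper bound [4] | 18/11 | 48/25 | 300/137 | 120/49 |

*Table I: Exact sum-DoF and earlier bounds.*

**Remark 1.** The feedback here consists of unprocessed outputs, as in [1], [5]–[8]. Kang and Choi [13] obtain $2K/(K+2)$ DoF for the IC by ergodic alignment. That technique pairs time slots according to their channel matrices, so it uses channel-dependent feedback and lies outside the present model.

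### C. Retrospective IA over the 4 × 4 X Channel

We show how 28 data symbols are delivered in 17 slots with local feedback. Noise is ignored.

*Phase 1* has one slot for each receiver, in which all four transmitters send it a data symbol. That receiver can decode once it is given the other three outputs of the slot.

*Phase 2* has one slot for each of the six pairs of users. For the pair $\{1,2\}$, T1 sends the output of R1 from the slot of R2, and T2 does the reverse. In addition, T3 and T4 each send a *new* data symbol for R1 or R2. Each of R1 and R2 knows one of the four inputs, and so can solve for the rest once it is given $Y_3$ and $Y_4$ of this slot.

*Phase 3* has one slot for each of the four triples. For $\{1,2,3\}$, each member sends its own receiver's output from the Phase 2 slot of the other two. Each of R1, R2 and R3 then has two unknowns, and needs only $Y_4$ of this slot.

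*Phase 4* handles the four remaining outputs. Each receiver knows one of them and needs the other three. The four transmitters send them simultaneously in each of three slots.

Decoding proceeds backwards. In all, $16+12$ data symbols take $4+6+4+3$ slots. In [7], [8], T3 and T4 are silent in the slot of $\{1,2\}$ and the scheme ends after Phase 2, which gives $16/10$.

### D. Comparison with Shannon Feedback

With global feedback and delayed CSIT, the IC has $(1+o(1))K/\ln K$ DoF [4], [8]. There, each transmitter recovers all past inputs and can form the interference seen by any receiver. Without CSIT, the interference cannot be separated from the output that contains it. A receiver whose symbol was sent together with $w-1$ others then has to resolve all $w$ of them. Balancing this burden against the gain from sending $w$ symbols at once gives the square root in Corollary 2.

## III. Proof of Theorem 1

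Fix $P\ge4$ and a code with block length $n$, sum-rate $R$ and error probability $P_e$. The letter $c$ denotes constants that depend only on $K$. We write $A\lesssim B$ if
$$A\le B+c\,(n\log\log P+P_e\,nR),$$
and $A\approx B$ if this holds in both directions. The goal is to show that $\lambda^\star nR\lesssim n\log P$. Dividing by $n$ and letting $P_e\to0$ then proves the theorem.

*Digits and cells.* Let $\sigma(t)^2=1+\|X(t)\|^2$ and $s(t)=\lceil\log\sigma(t)\rceil$. For an input or output $z$ at time $t$, put $[z]_i=\lfloor2^{i-s(t)}z\rfloor$, where the floor acts on the real and imaginary parts. The $i$-th *digit* of $z$ is $[z]_i-2[z]_{i-1}$, which consists of two bits.

A *cell* is a pair $(t,i)$ with $i\in[1:s(t)]$, and $\mathcal E$ is the set of all cells. For $T\subseteq\mathcal E$, let $X_k[T]$ and $Y_k[T]$ be the digits of $X_k$ and $Y_k$ in the cells of $T$. Let $X[T]$ and $Y[T]$ collect these over all $k$, and put $V[T]=(X[T],Y[T])$. We write $\#T$ for cardinality. The size in bits of a random set is $|T|=2\,\mathbb E[\#T]$. By Jensen's inequality, $|\mathcal E|\lesssim n\log P$.

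A set is *initial* if it has the form $\{(t,i):1\le i\le\ell(t)\}$ with $0\le\ell(t)\le s(t)$. Unions and intersections of initial sets are initial.

Let $\Theta_0$ collect $s(t)$, $[X_k(t)]_0$ and $[Y_k(t)]_0$ for all $k,t$. We have $H(s(t))\le\log(1+\mathbb Es(t))+\log e$, and the other variables are Gaussian integers with bounded second moments. Hence $H(\Theta_0)\lesssim0$ by Jensen's inequality. Given $\Theta_0$ there are $\prod_t(1+s(t))$ initial sets, so every random initial set also has entropy $\lesssim0$.

Since there is no CSIT, all inputs are functions of $\Omega=(\mathcal M,\overline Y)$.

**Lemma 2 (Decoded sets).** There are initial sets $T_1,\dots,T_K$, which are functions of $\Omega$, with the following property. Let $\Theta=(\Theta_0,T_1,\dots,T_K)$. For every $j$ and every initial set $U$ determined by $\Theta$,
$$H\big(\mathcal M_j,V[T_j]\,\big|\,V[U],\overline Y_j,\Theta\big)\lesssim K\,|T_j\setminus U|.\tag{6}$$

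*Proof:* See Section III-C. ∎

Let $\Gamma$ consist of $\Theta$ and the fractional parts $\overline Y-\lfloor\overline Y\rfloor$. We write $H_\Gamma$ and $I_\Gamma$ for quantities conditioned on $\Gamma$. Inequality (6) remains true with $H_\Gamma$. Given $\Gamma$, the sequence $\overline Y_k$ is equivalent to the digits $Y_k[\mathcal E]$. Until Section III-C, all sets of cells or of digit positions are determined by $\Theta$. Define
$$g_k(T)=H_\Gamma\big(X_k[T]\,\big|\,\overline Y\big).$$

**Lemma 3 (Near independence without CSIT).** We have $H_\Gamma(\mathcal M,Y[\mathcal E])\approx nR+K|\mathcal E|$. Consequently:

(i) Any collection of output digits has entropy $H_\Gamma$ that is $\approx$ its expected number of bits. Also, $H_\Gamma(\mathcal M|\overline Y)\approx nR$.

(ii) $H_\Gamma(X[T]\,|\,\overline Y)\approx\sum_kg_k(T)$.

(iii) Under local feedback, if $Q_k$ is a collection of digits of $X_k$ and $Y_k$, then $H_\Gamma(Q_1,\dots,Q_K)\approx\sum_kH_\Gamma(Q_k)$.

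*Proof:* Given $\mathcal M$ and the past outputs, the $K$ outputs at time $t$ are i.i.d. $\mathcal{CN}(0,\sigma(t)^2)$. Since $\pi e\,\sigma(t)^2\ge4^{s(t)}$, we get $h(\overline Y|\mathcal M)\ge K|\mathcal E|$. The vector $\overline F$ of fractional parts lies in a unit cube, so $h(\overline F)\le0$. Therefore
$$H(\mathcal M,\lfloor\overline Y\rfloor\,|\,\overline F)=H(\mathcal M)+h(\overline Y|\mathcal M)-h(\overline F)\ge nR+K|\mathcal E|.$$
Conditioning on $\Theta$ costs at most $H(\Theta)\lesssim0$. The reverse inequality follows by counting bits.

Thus the messages and output digits together have nearly the largest possible entropy. The same must then hold for any subcollection, even given the rest, which is (i).

Next, recall that the sum of the marginal entropies minus the joint entropy is a relative entropy. It does not increase when the variables are processed separately. This quantity is $\lesssim0$ for the message sets of the $K$ transmitters given $(\overline Y,\Gamma)$, which yields (ii). Given $\Gamma$, it is also $\lesssim0$ for the $K$ pairs (messages of T$k$, $Y_k[\mathcal E]$). Under local feedback $Q_k$ is a function of the $k$-th pair and $\Gamma$, which yields (iii). ∎

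The *order* of a cell is the number of sets $T_j$ that contain it. Let $L_m$ be the set of cells of order at least $m$. It is initial, and $L_{K+1}=\emptyset$. Put $\tau_m=|L_m\setminus L_{m+1}|$, so that $\sum_{m=1}^K\tau_m\lesssim n\log P$.

Let $L_m^k$ be the set of cells that lie in at least $m$ of the sets $T_j$ with $j\ne k$. Then $L_{m+1}\subseteq L_m^k\subseteq L_m$, and
$$\sum_k|L_m\setminus L_m^k|=m\tau_m,\qquad\sum_k|L_m^k\setminus L_{m+1}|=(K-m)\tau_m,\qquad\sum_k|T_k\setminus L_{m+1}|=\sum_{i=1}^mi\tau_i.\tag{7}$$

Put $G_m=\sum_kg_k(L_m)$. Taking $U=T_j$ in (6) gives $H_\Gamma(\mathcal M_j|X[T_j],\overline Y)\lesssim0$. With Lemma 3(i), it follows that
$$nR\lesssim H_\Gamma(X[L_1]\,|\,\overline Y)\le G_1.\tag{8}$$
In the IC, the same argument conditioned on all messages other than $\mathcal M_k$ gives $nR_k\lesssim g_k(T_k)$. Since $g_k(T)\le nR_k$ for every $T$,
$$g_k(T)\approx nR_k\quad\text{whenever }T\supseteq T_k\qquad\text{(IC only)}.\tag{9}$$

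We will use the following standard uncrossing inequality (see [14]). If $\psi$ is submodular and $A^{(i)}$ is the set of elements lying in at least $i$ of the finite sets $A_1,\dots,A_r$, then
$$\sum_{j=1}^r\psi(A_j)\ge\sum_{i=1}^r\psi(A^{(i)}).\tag{10}$$
It follows by repeatedly replacing two non-nested sets with their union and intersection. Submodularity is always applied for each value of $\Gamma$ and then averaged.

### A. The Bound with Local Feedback

Let $f_k(T)=H_\Gamma(X_k[T]\,|\,Y_k[T])$. By Lemma 3(i), $f_k(T)\approx H_\Gamma(X_k[T],Y_k[T])-|T|$, and the latter function is submodular. Define
$$F_m=\sum_kf_k(L_m^k),\qquad J_m=\sum_kf_k(L_m)-G_m=\sum_kI_\Gamma\big(X_k[L_m];\overline Y\,\big|\,Y_k[L_m]\big).$$

Fix $m\in[1:K]$ and put $L=L_{m+1}$. By (6),
$$H_\Gamma(V[T_j\cup L],Y_j[\mathcal E])-H_\Gamma(V[L],Y_j[\mathcal E])\lesssim K|T_j\setminus L|.$$
Splitting both entropies over the users by Lemma 3 gives
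$$\sum_{k\ne j}\big[f_k(T_j\cup L)-f_k(L)\big]+g_j(T_j\cup L)-g_j(L)\lesssim|T_j\setminus L|.$$
Sum over $j$. For each $k$, apply (10) to the sets $T_j\cup L$ with $j\ne k$. Their $i$-th level set is $L_i^k$ for $i\le m$, and $L$ for $i>m$. We obtain
$$\sum_{i=1}^mF_i-m(J_{m+1}+G_{m+1})+\sum_k\big[g_k(T_k\cup L)-g_k(L)\big]\lesssim\sum_{i=1}^mi\tau_i.\tag{11}$$

Let $D_i=G_i-G_{i+1}\ge0$, and define
$$u_i=D_i\quad\text{(lIC)},\qquad\quad u_i=G_i-\sum_kg_k(L_i^k)\ge0\quad\text{(lX)}.$$
In both settings, the sum over $k$ in (11) is $\gtrsim\sum_{i=1}^mu_i$. For lIC this follows from (9). For lX, note that $T_k\setminus L$ is the disjoint union of the sets $L_i\setminus L_i^k$, $i\in[1:m]$. Add them to $L$ in decreasing order of $i$. The set with index $i$ is added to a subset of $L_i^k$, so by submodularity it raises $g_k$ by at least $g_k(L_i)-g_k(L_i^k)$.

Put $e_i=F_i+u_i-G_i$. In both settings $u_i\ge G_i-\sum_kg_k(L_i^k)$, and so
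$$e_i\ge\sum_kI_\Gamma\big(X_k[L_i^k];\overline Y\,\big|\,Y_k[L_i^k]\big)\ge0.\tag{12}$$
Define $b_0=0$ and $b_m=\frac1m\sum_{i=1}^m(e_i+iD_i-i\tau_i)$. In a scheme of the kind in Section II-C, $b_m$ counts the outputs passed on by Phase $m$. By definition,
$$\tau_m+b_m=D_m+\frac{e_m}m+\frac{m-1}m\,b_{m-1}.\tag{13}$$
Since $\sum_{i=1}^miD_i=\sum_{i=1}^mG_i-mG_{m+1}$, inequality (11) implies $b_m\lesssim J_{m+1}$. This also holds for $m=0$.

We now bound the $J_m$ in two ways. First, the chain rule gives
$$J_{m+1}\le\sum_k\Big[|L_m^k\setminus L_{m+1}|+I_\Gamma\big(X_k[L_{m+1}];\overline Y\,\big|\,Y_k[L_m^k]\big)\Big]\le(K-m)\tau_m+e_m,$$
where we used (7) and (12). Second, $f_k(L_m)\le f_k(L_m^k)+|L_m\setminus L_m^k|$, so that
$$J_m\le F_m+m\tau_m-G_m=e_m-u_m+m\tau_m.$$
Hence, for $m\in[1:K]$,
$$(K-m)\tau_m-b_m\gtrsim-e_m,\tag{14}$$
$$m\tau_m\gtrsim b_{m-1}+u_m-e_m.\tag{15}$$

Add (13), (14) and (15) with the weights $\gamma_m$, $\gamma_m-p_m$ and $\kappa_m$, respectively. By (5) and Lemma 1(a),
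$$\begin{aligned}\tau_m+p_mb_m&\gtrsim p_{m-1}b_{m-1}+\gamma_mD_m+\kappa_mu_m+(p_m-p_{m-1})e_m\\&\ge p_{m-1}b_{m-1}+\lambda^\star D_m.\end{aligned}$$
Sum over $m$, and use $b_0=0$ and $b_K\lesssim J_{K+1}=0$. Together with (8), this yields
$$\lambda^\star nR\lesssim\lambda^\star G_1\lesssim\sum_m\tau_m\lesssim n\log P.$$

### B. The Bound with Global Feedback

Lemma 3(iii) is no longer available, so we uncross the digits of all users together. Let $\mathcal C_j$ be the collection of digits in $V[T_j]$ and $Y_j[\mathcal E]$. Let $\mathcal Z_i$ be the collection of digits that belong to at least $i$ of the $\mathcal C_j$. It consists of $X[L_i]$ and of $Y_k[L_{i-1}^k]$ for all $k$, where $L_0^k=\mathcal E$.

For a collection $\mathcal A$, let $\Phi(\mathcal A)$ be $H_\Gamma(\mathcal A)$ minus the expected number of output bits in $\mathcal A$. This function is submodular. Put $z_i=\Phi(\mathcal Z_i)$, so that $z_{K+1}=0$.

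By Lemma 3(i) and (ii), $z_i\gtrsim G_i\ge0$. Also, $g_k(L_i)\ge g_k(T_k)-|T_k\setminus L_i|$. Thus (7) and (9) give
$$z_i\gtrsim0,\qquad z_i\gtrsim nR-\sum_{m<i}m\tau_m.\tag{16}$$

Fix $m\in[1:K]$. The collection $\mathcal Z_{m+1}$ contains $V[L_{m+1}]$ and $Y_j[L_m^j]$. Hence (6) gives
$$H_\Gamma(\mathcal C_j\,|\,\mathcal Z_{m+1})\lesssim|\mathcal E\setminus L_m^j|+K|T_j\setminus L_{m+1}|.$$
The expected number of output bits in $\mathcal C_j\setminus\mathcal Z_{m+1}$ is $|\mathcal E\setminus L_m^j|+\sum_{k\ne j}|T_j\setminus L_m^k|$. Subtracting it,
$$\Phi(\mathcal C_j\cup\mathcal Z_{m+1})-z_{m+1}\lesssim|T_j\setminus L_{m+1}|+\sum_{k\ne j}\big|T_j\cap(L_m^k\setminus L_{m+1})\big|.$$
Sum over $j$. In the last term, each cell of order $m$ is counted $m(K-m)$ times, and no other cell is counted. Applying (10) on the left, we get
$$\sum_{i=1}^m(z_i-z_{m+1})\lesssim\sum_{i=1}^mi\tau_i+m(K-m)\tau_m.\tag{17}$$

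Let $\beta_K=1/K$, and for $m<K$ let
$$\beta_m=\frac{\gamma_m-p_m}m=\frac{\gamma_m}m-\frac{\gamma_{m+1}}{m+1}\ge0.$$
Then $\sum_{m\ge i}\beta_m=\gamma_i/i$. Add the inequalities (17) with weights $\beta_m$ and use (5). With $\gamma_0=0$, the result is
$$\sum_{i=1}^K(\gamma_i-\gamma_{i-1})z_i\lesssim\sum_{m=1}^K(1-m\kappa_m)\tau_m.\tag{18}$$

Let $\delta_i=\min(\gamma_i,\lambda^\star)-\min(\gamma_{i-1},\lambda^\star)$. By Lemma 1(b),
$$0\le\delta_i\le\gamma_i-\gamma_{i-1},\qquad\sum_i\delta_i=\lambda^\star,\qquad\sum_{i>m}\delta_i=\kappa_m.$$
By (16), the left side of (18) is therefore $\gtrsim\lambda^\star nR-\sum_mm\kappa_m\tau_m$. Hence $\lambda^\star nR\lesssim\sum_m\tau_m\lesssim n\log P$.

### C. Proof of Lemma 2

Let $\phi_\sigma$ be the $\mathcal{CN}(0,\sigma^2)$ density. A value $\omega$ of $\Omega$ fixes all inputs $x(t)$ and outputs $y(t)$. By Bayes' rule, the law of $\overline{\mathbf H}$ given $\Omega=\omega$ has the following density relative to its prior law:
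$$\Lambda_\omega(\overline{\mathbf H})=\prod_{t=1}^n\prod_{l=1}^K\frac{\phi_1\big(y_l(t)-\mathbf H_l(t)x(t)\big)}{\phi_{\sigma(t)}\big(y_l(t)\big)}.$$
Fix $j$ and put $A=(\mathcal M_j,\overline Y_j,\Theta_0)$. We bound the information that $A$ carries about $\overline{\mathbf H}$ from above and from below.

**Step 1: A pairwise estimate.** Let $\omega$ and $\omega'$ give the same value of $A$, and put
$$\rho_t=\max\{1,\ \|x(t)-x'(t)\|,\ \|y(t)-y'(t)\|\}.$$
We claim that, with the expectation taken under the prior law of $\overline{\mathbf H}$,
$$\mathbb E[\Lambda_\omega\Lambda_{\omega'}]\le B(\omega)\prod_t\big(2^{s(t)}/\rho_t\big)^{2K},\qquad\text{where }\mathbb E\log B(\Omega)\le cn.\tag{19}$$

The expectation factors over $t$ and $l$, so fix $t$ and omit it. Let $W=\mathbf H_lx+Z$ and $W'=\mathbf H_lx'+Z'$, with independent unit-variance noises $Z,Z'$. The expected product of the two numerators is the joint density of $(W,W')$ at $(y_l,y_l')$.

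Choose $\alpha$ so that $W'-\alpha W$ is independent of $W$. Its variance is $\nu^2=\|x'-\alpha x\|^2+1+|\alpha|^2$, and the joint density equals $\phi_\sigma(y_l)\phi_\nu(y_l'-\alpha y_l)$. With $\eta=\|y'-\alpha y\|/\nu$, the factor for slot $t$ is therefore
$$(\sigma'/\nu)^{2K}\exp\big(-\eta^2+\|y'\|^2/\sigma'^2\big).\tag{20}$$

Since $y_j'=y_j$, we have $|1-\alpha|\le\eta\nu/|y_j|$. The triangle inequality gives
$$\|x-x'\|\le\nu+|1-\alpha|\sigma,\qquad\|y-y'\|\le\eta\nu+|1-\alpha|\,\|y\|.$$
As $\nu\ge1$, it follows that
$$\rho\le\nu(1+\eta)\Big(1+\frac{\sigma+\|y\|}{|y_j|}\Big).$$
Since $\Theta_0$ is the same for $\omega$ and $\omega'$, we also have $\sigma'\le2^s$ and $\|y'\|/\sigma'\le2\|y\|/\sigma+2\sqrt{2K}$. Finally, $(1+\eta)^{2K}e^{-\eta^2}\le c$. So (20) is at most
$$\Big(\frac{2^s}\rho\Big)^{2K}\cdot c\,\Big(1+\frac{\sigma+\|y\|}{|y_j|}\Big)^{2K}\exp\big(c\|y\|^2/\sigma^2\big).$$
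The multiplier of $(2^s/\rho)^{2K}$ depends only on $y/\sigma$. Its logarithm has bounded mean because $Y(t)/\sigma(t)\sim\mathcal{CN}(0,I_K)$. This proves (19).

**Step 2: The choice of $T_j$.** Given $A$ and a fixed initial set $T$ with levels $\ell(t)$, the digits $V[T]$ are equivalent to the point
$$\big([X_k(t)]_{\ell(t)},[Y_k(t)]_{\ell(t)}\big)_{k,t}\in\mathbb Z^{4Kn}.$$
Let $q_T(\omega)$ be the conditional probability, given $A=A(\omega)$, of the point that corresponds to $\omega$. Let $q_T^+(\omega)$ be the total conditional probability of the points that differ from it by at most one in every coordinate.

Each point has $3^{4Kn}$ such neighbours, so $\mathbb E[q_T^+/q_T\,|\,A]\le3^{4Kn}$. Put $r(\omega)=\sum_Tq_T^+(\omega)/q_T(\omega)$, where the sum is over all initial sets. By Jensen's inequality, $\mathbb E\log r(\Omega)\lesssim0$.

Define $T_j(\omega)$ to be an initial set that maximizes $4^{K\#T}q_T(\omega)$, with ties broken by a fixed rule.

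For $\omega'$ as in Step 1, let $\ell(t)$ be the largest $\ell\in[0:s(t)]$ with $\rho_t\le2^{s(t)-\ell}$, or $0$ if there is none. Then $(2^{s(t)}/\rho_t)^2\le4^{\ell(t)+1}$. For the initial set with these levels, the points of $\omega$ and $\omega'$ are neighbours; at level $0$ their coordinates agree because $\Theta_0$ is the same. Averaging (19) over $\omega'$ thus gives
$$\int\mathbb E[\Lambda_\omega\Lambda_{\omega'}]\,\Pr(d\omega'|A)\le B\,4^{Kn}\sum_T4^{K\#T}q_T^+\le B\,4^{Kn}\,r\,4^{K\#T_j}q_{T_j}.\tag{21}$$

Now $I(A;\overline{\mathbf H})=\mathbb E\log\int\Lambda_{\omega'}(\overline{\mathbf H})\Pr(d\omega'|A)$. By Jensen's inequality for the expectation over $\overline{\mathbf H}$ given $\Omega$, this is at most the expected logarithm of the left side of (21). Moreover, $-\mathbb E\log q_{T_j}$ is a cross entropy, so it is at least $H(V[T_j]\,|\,A,T_j)$.

Having defined $T_j$ for every $j$, put $\Xi=(\overline Y_j,\Theta)$. Since $H(\Theta)\lesssim0$, we conclude that
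$$I(\mathcal M_j,\Xi;\overline{\mathbf H})\lesssim K|T_j|-H(V[T_j]\,|\,\mathcal M_j,\Xi).\tag{22}$$

**Step 3: A lower bound.** Let $U$ be an initial set determined by $\Theta$, with levels $\ell(t)$. We claim that
$$I(\Theta,V[U];\overline{\mathbf H})\gtrsim K|U|.\tag{23}$$
In each slot, $(\Theta,V[U])$ determines $\hat x=2^{s-\ell}[X]_\ell$ and $\hat y=2^{s-\ell}[Y]_\ell$. These lie within $\sqrt{2K}\,2^{s-\ell}$ of $X$ and $Y$.

Call a slot *deep* if $2^\ell\ge8\sqrt{2K}$. In a deep slot $s\ge3$, so $\|X\|\ge2^{s-2}$ and $\|\hat x\|\ge2^{s-3}$. Since $\mathbf H_l\hat x-\hat y_l=\mathbf H_l(\hat x-X)-Z_l+(Y_l-\hat y_l)$, we get
$$\frac{|\mathbf H_l\hat x-\hat y_l|}{\|\hat x\|}\le c\,2^{-\ell}\big(1+\|\mathbf H_l\|+|Z_l|\big).$$

Define a test law for $\overline{\mathbf H}$ given $(\Theta,V[U])$ as follows. In each deep slot and for each $l$, replace the $\mathcal{CN}(0,1)$ prior law of the component $\mathbf H_l\hat x/\|\hat x\|$ by $\mathcal{CN}(\hat y_l/\|\hat x\|,4^{-\ell})$. Leave everything else unchanged. In the slots that are not deep, $\ell\le c$. Hence the logarithm of the density of the test law relative to the prior is at least
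$$\sum_{t,l}\Big[2\ell(t)-c\big(1+\|\mathbf H_l(t)\|+|Z_l(t)|\big)^2\Big],$$
whose mean is at least $K|U|-cn$. By the nonnegativity of relative entropy, the mutual information is at least this mean. This proves (23).

**Step 4: Combining the bounds.** Apply (23) to $U'=U\cap T_j$ to get
$$I(\Xi;\overline{\mathbf H})\gtrsim K|U'|-H(V[U']\,|\,\Xi).$$
By Fano's inequality, $I(\mathcal M_j;\overline{\mathbf H}\,|\,\Xi)\gtrsim H(\mathcal M_j|\Xi)$. Adding these two bounds and comparing with (22) yields
$$H(\mathcal M_j,V[T_j]\,|\,\Xi)-H(V[U']\,|\,\Xi)\lesssim K|T_j\setminus U|.$$
The left side equals $H(\mathcal M_j,V[T_j]\,|\,V[U'],\Xi)$. Conditioning on all of $V[U]$ can only reduce it, which proves (6). ∎

## IV. Proof of Theorem 2

Let $\lambda=\lambda^\star$. We construct a linear scheme that uses $\lambda$ slots per data symbol. Noise is ignored until Section IV-D. For lIC the scheme is essentially that of [7], and it is included for completeness. The first phase for lX is from [7], [8], and the combining of outputs under global feedback is from [4]. The new ingredient is the injection of fresh data in later phases.

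The scheme runs in phases, ending with Phase $K$. Phase $m$ consists of blocks of slots. Each block is assigned a set $S$ of $m$ users, whose receivers will recover everything sent in it. Some outputs $Y_l(t)$ of the block, with $l\notin S$, are *passed on* with the label $(l,S)$. They are delivered to the receivers in $S$ by the blocks of the next phase that are assigned $S\cup\{l\}$.

Every block is used equally often under all permutations of the users, so all labels of a phase carry equally many outputs. The numbers of blocks in successive phases have rational ratios. They are all integer multiples of $K!$ when the length of the first phase is chosen suitably.

Every block of Phase $m$ will satisfy
$$(\text{slots})+p_m\cdot(\text{outputs passed on})=p_{m-1}\cdot(\text{outputs delivered})+\lambda\cdot(\text{data symbols}).\tag{24}$$
The first phase delivers no outputs and Phase $K$ passes on none. Summing (24) over all blocks therefore shows that the number of slots is $\lambda$ times the number of data symbols.

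For each block we also check the following decodability property: every receiver in $S$ can almost surely recover all symbols of the block once it has the outputs passed on. Backward induction from Phase $K$ then shows that all data are decoded.

### A. The First Phase

For the IC, start at Phase $w$, where $w$ attains the minimum in (4). A block is one slot, in which each transmitter in $S$ sends a data symbol. Of the $K-w$ outputs outside $S$, we pass on $w-1$, which is possible because $w\le N$.

For the X channel, start at Phase 1. A block is one slot, in which all $K$ transmitters send a data symbol to the receiver in $S$. The other $K-1$ outputs are passed on.

In both cases (24) is (4). Each receiver in $S$ obtains a square system with i.i.d. Gaussian coefficients, which is almost surely invertible.

### B. Later Phases with Local Feedback

*Case A: $m\le N$.* A block is one slot. Each T$l$ with $l\in S$ sends one output labelled $(l,S\setminus\{l\})$, which it knows through feedback. In addition, $v$ transmitters outside $S$ each send a data symbol for a receiver in $S$. Here $v=K-2m+2$ if the setting is lX and $p_m<\lambda$, and $v=0$ otherwise. Note that $v\le K-m$ because $m\ge2$.

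Each receiver in $S$ already knows the symbol sent by its own transmitter, and so has $m-1+v$ unknowns. We pass on $m-2+v\le K-m$ outputs, which again gives a square Gaussian system. Condition (24) reads
$$1+(m-2+v)p_m=mp_{m-1}+\lambda v,$$
which is (1) or (2).

*Case B: $m>N$.* Let $q=K-m+1$, so that $q\le m-1$. A block has $m-1$ slots. Each T$l$ with $l\in S$ takes $q$ outputs $\xi_0,\dots,\xi_{q-1}$ labelled $(l,S\setminus\{l\})$ and sends $\sum_ri^r\xi_r$ in the $i$-th slot. All $(m-1)(K-m)$ outputs outside $S$ are passed on. Condition (24) reads
$$(m-1)\big(1+(K-m)p_m^\circ\big)=m(K-m+1)p_{m-1}^\circ,\tag{25}$$
which follows from the definition of $p_m^\circ$ for every $m\in[2:K]$.

A receiver R$j$ with $j\in S$ has $q$ equations per slot, and so $(m-1)q$ equations in as many unknowns. The determinant is a polynomial in the channel coefficients, and it suffices to find one point where it is nonzero. Number the transmitters in $S\setminus\{j\}$ modulo $m-1$. Choose the coefficients so that the $q$ equations of slot $i$ are the inputs of transmitters $i,i+1,\dots,i+q-1$. Each transmitter is then seen separately in $q$ distinct slots, which gives an invertible Vandermonde system for its symbols.

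### C. Later Phases with Global Feedback

For a set $S$ of size $m$, take one output with each label $(l,S\setminus\{l\})$, $l\in S$, and form the $m-1$ differences of consecutive ones. Every transmitter can compute these differences. A receiver in $S$ knows one of the $m$ outputs and recovers the rest from the differences. Each difference thus accounts for $m/(m-1)$ delivered outputs, and contributes $\frac m{m-1}p_{m-1}=\gamma_m$ to the right side of (24).

A block is one slot. Let $v=m$ if $\gamma_m<\lambda$, and $v=0$ otherwise. By Lemma 1(b), $v=m$ occurs only for $m\le K/2$. If $v=m$, each transmitter in $S$ sends a data symbol. In either case, $K-m+1-v\ge1$ transmitters that carry no data each send one difference belonging to $S$.

All $K-m$ outputs outside $S$ are passed on, so each receiver in $S$ obtains a square Gaussian system of size $K-m+1$. Condition (24) reads
$$1+(K-m)p_m=(K-m+1-v)\gamma_m+\lambda v,$$
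which is (5).

### D. Power and Noise

Every input is a linear form in the data symbols and the noises. Its coefficients are polynomials in the channel coefficients and do not depend on $P$. Hence data symbols of average power $P_0=P/c-1$ meet the power constraint for a suitable $c$.

Applying the linear decoders above to the noisy outputs returns each data symbol plus noise. Given the channel, this noise is Gaussian, with a variance $\varsigma^2$ that is almost surely finite and does not depend on $P$. Coding across independent repetitions of the scheme achieves $\mathbb E\log(1+P_0/\varsigma^2)$ bits per data symbol. By Fatou's lemma, this is at least $(1-o(1))\log P$. Therefore $d\ge1/\lambda^\star$. ∎

## V. Conclusion

The sum-DoF under output feedback without CSIT were found for every $K\ge3$, for the IC with local or global feedback and for the X channel with local feedback. The converse assigns to an arbitrary code one decoded set per receiver, and the near independence of the outputs turns the overlaps of these sets into phase lengths. The proof uses Rayleigh fading and addresses only the sum-DoF of single-antenna networks. The full DoF regions, multiple antennas, and the exact DoF of the $K$-user IC with Shannon feedback are not settled here.

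## Appendix A: Proof of Lemma 1

*The range $m>N$.* In all settings, take $\kappa_m=0$ and
$$\gamma_m=\frac{1+(K-m)p_m^\circ}{K-m+1}=\frac1{K-m+1}\sum_{i=m}^K\frac mi.$$
Then (5) holds, $\gamma_m\ge p_m$, and $mp_{m-1}=(m-1)\gamma_m$ by (25).

Both $p_m^\circ$ (for $m<K$) and $\gamma_m$ are averages of terms $m/(m+r)$. Increasing $m$ lowers no term and deletes the smallest one. So both sequences are nondecreasing, and they are at most 1. Also, $p_N^\circ\ge N/K\ge\frac12$. Hence, for $m>N$,
$$\gamma_m\ge\gamma_{N+1}=\frac{N+1}Np_N^\circ\ge\frac{1+(N-1)p_N^\circ}N\ge\frac{K+1}{2K}.\tag{26}$$
For lIC and gIC, (4) and (26) give $\gamma_m\ge\lambda$.

*lIC.* Recursion (1) can be written as $p_{m-1}-\frac12=\frac{m-2}m(p_m-\frac12)$. Thus
$$p_m=\tfrac12+am(m-1),\qquad m\in[1:N],\tag{27}$$
with $a\ge0$ as in Corollary 1. For $m\le N$, take $\gamma_m=p_m$ and $\kappa_m=(1-p_m)/m$. Then $p_0=\frac12$, and all the claims follow from (1), (4) and (27).

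*lX.* For $\lambda\le\frac12$, recursions (1) and (2) coincide and $p_1=\frac12$. Since $p_1$ is nonincreasing in $\lambda$, (4) gives
$$\frac12<\lambda^\star\le\frac{K+1}{2K}.$$
So (26) gives $\gamma_m\ge\lambda$ for $m>N$. For $m\le N$, take
$$\gamma_m=\max(p_m,\lambda),\qquad m\kappa_m=1-p_m-(K-m+1)(\lambda-p_m)^+.$$
Then (5) holds, and (2) is the required formula for $p_{m-1}$. For $m\in[2:N]$,
$$m(p_m-p_{m-1})=2p_m-1+(K-2m+2)(\lambda-p_m)^+\ge0.$$
Indeed, this is clear if $p_m\ge\frac12$. Otherwise $m<N$, so $K-2m+2\ge2$, and we use $\lambda>\frac12$.

Thus $p_1\le p_m\le1$, and (4) gives $K(\lambda-p_m)\le1-p_m$, with equality for $m=1$. Hence $\kappa_m\ge0$ and $\kappa_1=0$. Finally, $p_0=0\le p_1$ because $(K-1)p_1=K\lambda-1>0$.

*gIC.* For $m\le N$, take $\gamma_m$ from (3) and $\kappa_m=(\lambda-\gamma_m)^+$. By (25) and downward induction, $p_m\le p_m^\circ\le1$. So the first entry of the minimum in (3) is at least $p_m$. The second is at least $p_m$ because $m\lambda\le1+(m-1)p_m$ by (4).

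For $m\le K/2$, the definition of $\gamma_m$ is equivalent to
$$\max\{(K-m+1)\gamma_m,\ (K-2m+1)\gamma_m+m\lambda\}=1+(K-m)p_m,$$
which is (5). If $K$ is odd, then $\gamma_N=(1+(N-1)p_N)/N\ge\lambda$, so $\kappa_N=0$ and (5) holds for $m=N$ too.

Since $\gamma_m\ge p_m=\frac m{m+1}\gamma_{m+1}$ for $m<K$, the ratio $\gamma_m/m$ is nonincreasing. With $\gamma_K=1$, this gives $p_m\ge m/K$, and in particular $\gamma_1>0$. Therefore, for $m<K$,
$$\gamma_m\le p_m+\frac{1-p_m}{K-m+1}\le p_m+\frac{p_m}m=\gamma_{m+1}.\qquad∎$$

## Appendix B: Proofs of Corollaries 1–3

### A. Proof of Corollary 1

Substituting (27) in (4) gives
$$\lambda^\star=\min_{w\in[1:N]}\Big[\frac{w+1}{2w}+a(w-1)^2\Big].\qquad∎$$

### B. Proof of Corollary 2

If $w=K^{1/2+o(1)}$, then $p_w^\circ=(1+o(1))\,w\ln K/(2K)$. Take $w=\lceil\sqrt{2K/\ln K}\rceil$ in (4) and use $p_w\le p_w^\circ$. This gives
$$\lambda^\star\le\frac1w+p_w^\circ=(1+o(1))\sqrt{2\ln K/K}.$$

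For the reverse bound, let $r=\lceil\sqrt K\rceil$ and $\beta=p_r^\circ/r=(1+o(1))\ln K/(2K)$. For large $K$ we have $p_r^\circ>\lambda^\star$. The first entry in (3) is the minimum whenever it is at least $\lambda$. Downward induction therefore gives $p_m=p_m^\circ>\lambda^\star$ for all $m\ge r$.

Since $(1+(w-1)p_w)/w\ge p_w$, the minimum in (4) is attained at some $w<r$. The ratio $p_m/m=\gamma_{m+1}/(m+1)$ is nonincreasing, so $p_w\ge\beta w$. Hence
$$\lambda^\star\ge\frac1w+\beta(w-1)\ge2\sqrt\beta-\beta=(1+o(1))\sqrt{2\ln K/K}.\qquad∎$$

### C. Proof of Corollary 3

Evaluate (2) at $\lambda_0=\frac{K+1}{2K}$. Then $2p_1=1-(K-2)(\lambda_0-p_2)^+$. By (4), $\lambda^\star=\lambda_0$ if $p_2\ge\lambda_0$, and $\lambda^\star<\lambda_0$ otherwise.

For $K=3$, $p_2=\frac23=\lambda_0$. For $K\ge4$, monotonicity in $\lambda$ and (27) give $p_2\le\frac12+2a$, so it suffices to show that $a<1/(4K)$. For $K=4$, $a=1/24$. For $K\ge5$, we have $N\ge3$ and $p_N^\circ<N/(N+1)$, so
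$$a<\frac1{2N(N+1)}\le\frac1{4K}.\qquad∎$$
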